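\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\oM}{\overline{M}}

\begin{document}

\title{On the Topological Invariance of Volume Flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\c{e}dra, Kotschick and Morita asked whether the non-triviality of the volume flux group of a closed manifold depends on the smooth structure. We prove that it does not in any dimension other than four: the rank of the group is a homeomorphism invariant. On the other hand, non-triviality is not a homotopy invariant in any dimension $n\geq 5$, and for odd $n$ it is not even an invariant of $h$-cobordism. The examples are detected by a periodicity theorem, valid in all dimensions, for the cyclic covers of a manifold with non-trivial volume flux. For $n\geq 6$ and infinite cyclic fundamental group, we show that the volume flux group is non-trivial exactly when a finite cover is diffeomorphic to a product with a circle.
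\end{abstract}

\maketitle

{\small\noindent\textbf{MSC classification [2020]}: Primary 57R50; Secondary 57R10, 57R67, 57S05.}

{\small\noindent\textbf{Key words and phrases}: volume flux group, smoothing theory, cyclic covers, mapping tori.}

\section{Recollections on Volume Flux Groups}\label{sec:reco}

In \cite{KKM}, J. K\c{e}dra, D. Kotschick and S. Morita showed that a closed manifold with non-trivial volume flux group behaves in many ways like one carrying a circle action with homologically essential orbits. Its real characteristic numbers and its simplicial volume vanish, and it is irreducible up to homotopy spheres. (For non-positively curved manifolds, more is known from \cite{SS}.) Most of these conclusions are homotopy invariant. At the end of their paper, the authors ask whether the non-triviality of the volume flux group depends on the smooth structure, and how much of the theory follows from Gottlieb groups alone. Our aim is to answer the first question outside dimension four and to measure the distance between volume flux and Gottlieb theory.

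Throughout, $M$ is a closed, connected, oriented smooth manifold of dimension $n$. Let $\mu$ be a volume form of total volume $1$, and let $\Diff^\mu(M)$ be the group of diffeomorphisms preserving it. Loops of maps are based at the identity and parametrized by $S^1=\RR/\ZZ$. Loops of diffeomorphisms will always be taken to be smooth.

\begin{defn}
The {\bf flux} of a loop $\lambda_s$ in $\Diff^\mu(M)$, generated by vector fields $Y_s$, is
$$\int_0^1[\imath_{Y_s}\mu]\,ds\in H^{n-1}(M;\RR).$$
The fluxes of all such loops form the {\bf volume flux group} $\Gamma_\mu(M)$.
\end{defn}

Any loop $\lambda_s$ of continuous self-maps of $M$ has an \emph{orbit class} $z(\lambda)\in H_1(M;\RR)$, represented by $s\mapsto\lambda_s(x)$ for any point $x$. We write
$$Z^{\Diff}(M)\subseteq Z^{\Top}(M)\subseteq Z^{h}(M)\subset H_1(M;\RR)$$
for the groups of orbit classes of loops of diffeomorphisms, homeomorphisms and homotopy equivalences. These groups are finitely generated and free abelian, and $Z^h(M)$ is the image of the Gottlieb group. The next lemma is a quantitative form of \cite[Theorem 15]{KKM}. We include the calculation since everything below passes through it.

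\begin{lem}\label{lem:orbit}
Poincar\'e duality carries $\Gamma_\mu(M)$ isomorphically onto $Z^{\Diff}(M)$.
\end{lem}

\begin{proof}
Let $\beta$ be a closed $1$-form and $\lambda_s$ a loop in $\Diff^\mu(M)$. We have $\beta\wedge\imath_{Y_s}\mu=\beta(Y_s)\mu$. Since $\lambda_s$ preserves $\mu$,
$$\int_0^1\!\!\int_M\beta\wedge\imath_{Y_s}\mu\;ds=\int_M\Big(\int_0^1\beta(Y_s)\circ\lambda_s\,ds\Big)\mu=\langle[\beta],z(\lambda)\rangle .$$
So the flux is dual to $z(\lambda)$. By Moser's theorem \cite{Mos}, the inclusion $\Diff^\mu(M)\to\Diff(M)$ is an isomorphism on $\pi_1$, so every class in $Z^{\Diff}(M)$ occurs.
\end{proof}

The questions above therefore concern the two inclusions $Z^{\Diff}\subseteq Z^{\Top}\subseteq Z^h$. We shall see that the first has finite index when $n\geq5$ (Theorem~\ref{thm:top}), whereas the second can be the inclusion of $0$ in $\ZZ$ (Theorem~\ref{thm:examples}). When $\pi_1(M)\cong\ZZ$ and $n\geq 6$, the only difference between the two ends that survives passing to multiples comes from the Pontryagin classes (Theorem~\ref{thm:cyclic}). \emph{We do not settle the question in dimension four}; see Remark~\ref{rem:four}.

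\section{Loops of Homeomorphisms}\label{sec:homeo}

A homeomorphism between two smooth manifolds turns a loop of diffeomorphisms of one into a loop of homeomorphisms of the other. The new loop may fail to be homotopic to a smooth one, but we only need to smooth some multiple of it. Classical smoothing theory is enough for this. Let $\Homeo(M)/\Diff(M)$ denote the homotopy fibre of $B\Diff(M)\to B\Homeo(M)$, and let $\Top(n)$ be the group of homeomorphisms of $\RR^n$. We use the following results, of which the first goes back to Morlet.

\begin{thm}[{\cite{BuL}, \cite[Essay V]{KS}, \cite{KM}}]\label{thm:smoothing}
Suppose $n\geq5$.
\begin{enumerate}
\item The space $\Homeo(M)/\Diff(M)$ is weakly equivalent to a union of path components of the space of sections of a bundle over $M$ with fibre $\Top(n)/O(n)$.
\item The map $\pi_i(\Top(n)/O(n))\to\pi_i(\Top/O)$ is an isomorphism for $i\leq n+1$.
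\item The group $\pi_i(\Top/O)$ is $\ZZ_2$ for $i=3$ and zero for the other $i\leq6$. For $i\geq7$ it is the finite group $\Theta_i$ of homotopy $i$-spheres.
\end{enumerate}
\end{thm}

A loop of sections over an $n$-manifold involves homotopy groups of the fibre up to degree $n+1$, so the range in (2) is just what we need.

\begin{lem}\label{lem:sections}
Let $E\to K$ be a fibre bundle over a finite complex of dimension $n$, with connected fibre $Y$. Suppose that $\pi_i(Y)$ has finite order $m_i$ for $1\leq i\leq n+1$. Then, for any base point, every element of the fundamental group of the space of sections has order dividing $m_1m_2\cdots m_{n+1}$.
\end{lem}

\begin{proof}
Let $S_i$ be the space of sections over the $i$-skeleton, based at the restriction of the given section, and let $S_{-1}$ be a point. The restriction map $S_i\to S_{i-1}$ is a fibration. Its fibre over the base point is weakly equivalent to a product of copies of $\Omega^iY$, one for each $i$-cell. So the kernel of $\pi_1(S_i)\to\pi_1(S_{i-1})$ is a quotient of a product of copies of $\pi_{i+1}(Y)$, and is annihilated by $m_{i+1}$. The lemma follows by induction on $i$.
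\end{proof}

Now put
$$c(n)=2\prod_{i=7}^{n+1}|\Theta_i|$$
and look at the exact sequence of groups
$$\pi_1(\Diff(M))\to\pi_1(\Homeo(M))\to\pi_1(\Homeo(M)/\Diff(M)).$$
By Theorem~\ref{thm:smoothing} and Lemma~\ref{lem:sections}, each element of the last group has order dividing $c(n)$. Hence the $c(n)$-fold iterate of any loop of homeomorphisms is homotopic to a loop of diffeomorphisms. Taking orbit classes, we obtain the following.

\begin{thm}\label{thm:top}
For every closed, connected, oriented smooth manifold $M$ of dimension $n\geq5$,
$$c(n)\cdot Z^{\Top}(M)\subseteq Z^{\Diff}(M)\subseteq Z^{\Top}(M).$$
\end{thm}

This provides the answer to the question of \cite{KKM}.

\begin{cor}\label{cor:answer}
Let $M$ and $M'$ be homeomorphic closed, connected, oriented smooth manifolds of dimension $n\neq4$. Then their volume flux groups have the same rank. In particular, one is non-trivial if and only if the other is.
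\end{cor}

\begin{proof}
For $n\leq3$ the manifolds are diffeomorphic. For $n\geq5$, Lemma~\ref{lem:orbit} and Theorem~\ref{thm:top} show that both ranks equal the rank of $Z^{\Top}(M)\cong Z^{\Top}(M')$.
\end{proof}

Some factor such as $c(n)$ is unavoidable, as we shall see in Section~\ref{sec:examples}.

\section{Periodicity of Cyclic Covers}\label{sec:covers}

Conner and Raymond \cite{CR} proved that a circle action with homologically essential orbits splits off a circle in a finite cover. Gottlieb \cite{Go} and Oprea \cite{Op} obtained such a splitting up to homotopy under the sole assumption that $Z^h(M)\neq0$. To distinguish $Z^{\Diff}$ from $Z^h$, we need a conclusion that is sensitive to more than the homotopy type. We get one by letting the time parameter of the loop vary slowly over a cyclic cover. The idea of regluing an infinite cyclic cover by means of an isotopy is familiar from Siebenmann's twist gluing \cite{Si}, although we do not need his results.

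Let $\alpha\colon\pi_1(M)\to\ZZ$ be an epimorphism, which we also regard as a cohomology class. Let $\oM$ be the associated infinite cyclic cover and $t$ the deck transformation corresponding to $1\in\ZZ$. Write $M_j=\oM/\langle t^j\rangle$ for the $j$-fold cyclic cover. By Lemma~\ref{lem:orbit}, if $\Gamma_\mu(M)\neq0$, then there are such an $\alpha$ and a loop of diffeomorphisms $\lambda$ with $\langle\alpha,z(\lambda)\rangle>0$.

\begin{thm}\label{thm:periodic}
Let $M$ have any dimension, and let $\lambda$ be a loop of diffeomorphisms with $\langle\alpha,z(\lambda)\rangle=k>0$. Then, for all sufficiently large $j$, there is an orientation preserving diffeomorphism
$$M_j\cong M_{j+k}.$$
It is induced by a map $h_j\colon\oM\to\oM$ which is homotopic to the identity and satisfies $h_jt^j=t^{j+k}h_j$.
\end{thm}

\begin{proof}
Lift the loop to a family of diffeomorphisms $\bar\lambda_s$ of $\oM$, for $s\in\RR$, with $\bar\lambda_0=\id$. Uniqueness of lifts gives
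\begin{equation}\label{eq:lift}
\bar\lambda_st=t\bar\lambda_s,\qquad\bar\lambda_{s+1}=t^k\bar\lambda_s .
\end{equation}
Choose a smooth function $u\colon\oM\to\RR$ with $u(tx)=u(x)+1$, and define
$$h_j(x)=\bar\lambda_{u(x)/j}(x).$$
Replacing $u$ by $\tau u$, for $0\leq\tau\leq1$, gives a homotopy from the identity to $h_j$. From \eqref{eq:lift} we get
$$h_j(t^jx)=\bar\lambda_{u(x)/j+1}(t^jx)=t^{j+k}h_j(x),$$
so $h_j$ induces a smooth map $M_j\to M_{j+k}$.

Let's compute the derivative. Put $X_s(x)=(d_x\bar\lambda_s)^{-1}\big(\partial_s\bar\lambda_s(x)\big)$. By \eqref{eq:lift}, this vector field is invariant under $t$ and $1$-periodic in $s$. Since $M\times S^1$ is compact, there is a constant $C$ with $|du(X_s)|\leq C$ everywhere. For $v\in T_x\oM$ and $s=u(x)/j$, we have
$$d_xh_j(v)=d_x\bar\lambda_s\Big(v+\frac{du(v)}{j}\,X_s(x)\Big).$$
The linear map inside the parentheses has determinant $1+du(X_s)/j$, which is positive for $j>C$. So for $j>C$ the map $M_j\to M_{j+k}$ is an orientation preserving local diffeomorphism between closed connected manifolds, and therefore a covering.

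The groups $\pi_1(M_j)$ and $\pi_1(M_{j+k})$ contain $\pi_1(\oM)$ as a normal subgroup, with quotients $\langle t^j\rangle$ and $\langle t^{j+k}\rangle$. Our map induces an isomorphism on this subgroup, because $h_j$ is homotopic to the identity. It also induces an isomorphism on the quotients. Thus the covering is surjective on $\pi_1$, and so has one sheet.
\end{proof}

Given a diffeomorphism invariant $I$ with values in $[0,\infty)$, the authors of \cite{KKM} define $I^*(M)$ as the infimum of $I(N)/d$ over all finite covers $N\to M$, where $d$ is the number of sheets. They show in \cite[Theorem 4]{KKM} that non-trivial volume flux forces $I^*(M)=0$ when $I$ is the minimal volume entropy. Periodicity gives this for every $I$, including the minimal topological entropy and the minimal volume.

\begin{cor}\label{cor:star}
Suppose $\Gamma_\mu(M)\neq0$. Then some finite cyclic cover of $M$ is a cyclic cover of itself of every degree $d\geq1$. Consequently, $I^*(M)=0$ for every diffeomorphism invariant $I$ with values in $[0,\infty)$.
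\end{cor}

\begin{proof}
Take $j$ to be a large multiple of $k$. Repeated use of Theorem~\ref{thm:periodic} gives $M_{dj}\cong M_j$ for all $d$. Hence $I^*(M)\leq I(M_j)/(dj)$ for all $d$.
\end{proof}

The corollary makes no assertion about $I(M)$ itself. For fibering theorems that start from a self-covering, see \cite{QSW}.

\begin{rem}\label{rem:four}
Theorem~\ref{thm:smoothing} is not available in dimension four, but Theorem~\ref{thm:periodic} is. Let $Y$ be a rational homology $3$-sphere. If some smooth $4$-manifold homeomorphic to $Y\times S^1$ had covers $M_j$ of infinitely many diffeomorphism types, then its volume flux group would vanish, and Corollary~\ref{cor:answer} would fail for $n=4$. We do not know whether such a manifold exists.
\end{rem}

\section{Mapping Tori of Finite Order Mapping Classes}\label{sec:tori}

We now turn to the construction of loops with non-zero flux. For an orientation preserving diffeomorphism $\varphi$ of a closed, connected, oriented manifold $F$, we write the mapping torus as
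$$F_\varphi=(F\times\RR)/\langle t\rangle,\qquad t(x,r)=(\varphi(x),r+1).$$
If $\varphi$ is periodic, then translation in $r$ is a circle action. If a power of $\varphi$ is only isotopic to the identity, then the isotopy need not descend to $F_\varphi$, since it need not commute with $\varphi$. An averaging argument repairs this at the cost of a higher power.

\begin{prop}\label{prop:torus}
If $\varphi^\ell$ is isotopic to the identity for some $\ell\geq1$, then $F_\varphi$ has a loop of diffeomorphisms whose orbits have degree $\ell^2$ over the base circle. In particular, $\Gamma_\mu(F_\varphi)\neq0$.
\end{prop}

\begin{proof}
Let $\mathcal G$ be the universal covering group of the identity component of $\Diff(F)$. Its elements are homotopy classes of paths starting at the identity, and the kernel of the end point map is central. Conjugation by $\varphi$ induces an automorphism $\kappa$ of $\mathcal G$.

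Choose $a\in\mathcal G$ with end point $\varphi^{-\ell}$. The automorphism $\kappa^{-\ell}$ and conjugation by $a$ both lift conjugation by $\varphi^{-\ell}$, so they coincide. Therefore $\kappa^\ell(a)=a$. The elements $\kappa^i(a)$ all have the same end point, so they differ by central elements and commute with one another. It follows that
$$b=a\,\kappa(a)\cdots\kappa^{\ell-1}(a)$$
is fixed by $\kappa$. Its end point is $\varphi^{-m}$, where $m=\ell^2$.

Represent $b$ by a smooth path $b_{0,s}$, for $0\leq s\leq1$. Since $\kappa(b)=b$, there is a smooth homotopy $b_{r,s}$, with fixed end points, from $b_{0,s}$ to $b_{1,s}=\varphi b_{0,s}\varphi^{-1}$. We take it to be independent of $r$ near $r=0$ and $r=1$, and extend it to all $r\in\RR$ by
$$b_{r+1,s}=\varphi\,b_{r,s}\,\varphi^{-1}.$$
The diffeomorphisms $(x,r)\mapsto(b_{r,s}(x),r)$ commute with $t$. They induce a fibre preserving isotopy of $F_\varphi$ from the identity to the map
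$$[x,r]\mapsto[\varphi^{-m}(x),r]=[x,r+m].$$
Now run the translation flow for time $m$ and return to the identity along this isotopy. The resulting loop has orbits of degree $m$, and Lemma~\ref{lem:orbit} applies.
\end{proof}

\section{Manifolds with Infinite Cyclic Fundamental Group}\label{sec:cyclic}

When $\pi_1(M)\cong\ZZ$ and $n\geq 6$, Proposition~\ref{prop:torus} turns out to be the only source of manifolds with non-trivial volume flux. We shall use three classical facts.

\begin{itemize}
\item (Browder--Levine \cite{BrL}.) If $n\geq6$, $\pi_1(M)\cong\ZZ$ and the universal cover has finitely generated homology, then $M\cong F_\varphi$ with $F$ closed and simply connected.
\item (Cerf \cite{Ce}.) Pseudo-isotopic diffeomorphisms of a closed simply connected manifold of dimension at least $5$ are isotopic.
\item (\cite[Chapter 10]{Wa}.) Let $F$ be closed and simply connected, of dimension $n-1\geq5$. The smooth structure set $\mathcal S_\partial(F\times I)$ relative to the boundary is a group under stacking, and there is an exact sequence of groups
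\begin{equation}\label{eq:surgery}
L_{n+1}(1)\longrightarrow\mathcal S_\partial(F\times I)\stackrel{\nu}{\longrightarrow}[(F\times I)/(F\times\partial I),\,G/O].
\end{equation}
The first map is given by connected sum with homotopy spheres, so its image is finite.
\end{itemize}

A loop of self-maps, viewed as a map $\lambda\colon S^1\times M\to M$, defines an operator $\partial_\lambda$ of degree $-1$ on $H^*(M;\QQ)$ by
$$\lambda^*x=1\times x+\sigma\times\partial_\lambda x,$$
where $\sigma$ generates $H^1(S^1;\ZZ)$.

\begin{thm}\label{thm:cyclic}
Suppose $n\geq6$ and $\pi_1(M)\cong\ZZ$. Then the following conditions are equivalent.
\begin{enumerate}
\item The volume flux group of $M$ is non-trivial.
\item There is a loop $\lambda$ of self-homotopy equivalences of $M$ with $z(\lambda)\neq0$ and $\partial_\lambda p_i(M)=0$ for all rational Pontryagin classes $p_i(M)$.
\item $M$ is diffeomorphic to $F_\varphi$, where $F$ is simply connected and $\varphi$ has finite order in $\pi_0(\Diff(F))$.
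\item A finite cover of $M$ is diffeomorphic to $F'\times S^1$ for some closed manifold $F'$.
\end{enumerate}
\end{thm}

The step $(2\Rightarrow3)$ below follows Sullivan's surgery analysis of mapping class groups \cite[Section 13]{Su}. The step $(4\Rightarrow3)$ is an argument of Browder \cite{Br}.

\begin{proof}
$(1\Rightarrow2)$ Take a loop of diffeomorphisms with $z(\lambda)\neq0$. Its differential identifies $\lambda^*TM$ with the pullback of $TM$ under the projection $S^1\times M\to M$. Hence $\partial_\lambda p_i(M)=0$.

\smallskip
$(2\Rightarrow3)$ After reversing the loop if necessary, we may assume that its orbits represent $k>0$ in $\pi_1(M)=\ZZ$. The lifted family $\bar\lambda_s$ on the universal cover $\oM$ still satisfies \eqref{eq:lift}. So $(x,s)\mapsto\bar\lambda_s(x)$ induces a map
$$\oM\times S^1\to M_k.$$
This is the homotopy equivalence of \cite{Go,Op}. Indeed, it is an isomorphism on $\pi_1$, and its lift to the universal covers is homotopic to the projection $\oM\times\RR\to\oM$. In particular $\oM$ has finitely generated homology. By the Browder--Levine theorem, we may write $M=F_\varphi$ and $\oM=F\times\RR$.

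Let $H_s(x)$ be the $F$-coordinate of $\bar\lambda_s(x,0)$. Since $\bar\lambda_1=t^k$, we have $H_0=\id$ and $H_1=\varphi^k$. The map $\widehat H(x,s)=(H_s(x),s)$ is a homotopy equivalence of $F\times I$ which is a diffeomorphism on the boundary. It defines an element $[\widehat H]\in\mathcal S_\partial(F\times I)$. Gluing the ends gives
$$e\colon F\times S^1\to M_k,\qquad e(x,s)=[H_s(x),ks].$$
A linear homotopy in the $\RR$-coordinate deforms $e$ to $(x,s)\mapsto[\bar\lambda_s(x,0)]$. So the composition of $e$ with $M_k\to M$ is homotopic to $(x,s)\mapsto\lambda_s[x,0]$. The hypothesis on $\partial_\lambda$ now gives
\begin{equation}\label{eq:pont}
e^*p_i(M_k)=p_i(F)\times1=p_i(F\times S^1).
\end{equation}

We claim that $\nu[\widehat H]$ has finite order. Let
$$q\colon M_k\to(F\times I)/(F\times\partial I)$$
collapse a fibre. Then $q^*\nu[\widehat H]$ is the normal invariant of $e$. Up to sign, the virtual bundle underlying $(qe)^*\nu[\widehat H]$ is therefore $T(F\times S^1)-e^*TM_k$, and its Pontryagin character vanishes by \eqref{eq:pont}. But $qe$ is the collapse of a fibre of $F\times S^1$ followed by a homotopy equivalence, so it is injective on rational cohomology. Hence the virtual bundle underlying $\nu[\widehat H]$ has zero Pontryagin character. Since $G/O\to BO$ is a rational equivalence, the claim follows.

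By \eqref{eq:surgery}, the element $[\widehat H]$ has finite order. The boundary homomorphism from $\mathcal S_\partial(F\times I)$ to the group of pseudo-isotopy classes of diffeomorphisms of $F$ sends it to the class of $\varphi^{\pm k}$. So a positive power of $\varphi$ is pseudo-isotopic to the identity, and Cerf's theorem gives (3).

\smallskip
$(3\Rightarrow1)$ This is Proposition~\ref{prop:torus}.

\smallskip
$(3\Rightarrow4)$ If $\varphi^\ell$ is isotopic to the identity, then $M_\ell\cong F_{\varphi^\ell}\cong F\times S^1$.

\smallskip
$(4\Rightarrow3)$ Suppose $M_k\cong F'\times S^1$. Then $F'$ is simply connected, and $\oM\cong F'\times\RR$ with $t^k$ acting by translation. Once again the Browder--Levine theorem gives $M=F_\varphi$ and $\oM=F\times\RR$.

Call a closed hypersurface $A\subset\oM$ a \emph{slice} if $(\oM,A)\cong(A\times\RR,A\times0)$. Write $A<B$ if the slice $B$ is disjoint from $A$ and lies on the side containing the end towards which $t$ moves. The region between them is then a simply connected $h$-cobordism of dimension $n\geq6$, hence a product. A product structure gives a diffeomorphism $p_{A,B}\colon A\to B$, unique up to pseudo-isotopy. Up to pseudo-isotopy, these maps satisfy
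$$p_{B,C}\,p_{A,B}=p_{A,C},\qquad p_{tA,tB}=t\,p_{A,B}\,t^{-1}.$$
Take $A=F\times0$, and let $B$ be a level of $F'\times\RR$ with $A<B$. Then $p_{B,t^kB}=t^k$, while $t^{-k}p_{A,t^kA}=\varphi^{-k}$. Computing $p_{A,t^kB}$ first through $B$ and then through $t^kA$, we find
$$t^kp_{A,B}=t^kp_{A,B}\,\varphi^{-k}$$
up to pseudo-isotopy. So $\varphi^k$ is pseudo-isotopic, and hence isotopic, to the identity.
\end{proof}

\section{Examples}\label{sec:examples}

We finish by showing that Theorem~\ref{thm:top} cannot be improved in either of the two natural directions. Each manifold below has first Betti number $1$, so the covers $M_j$ are unambiguous.

\subsection{The index depends on the smooth structure}
Let $\Sigma\in\Theta_n$, with $n\geq7$, and put $M=(S^1\times S^{n-1})\#\Sigma$. For $n=7$ these manifolds appear in \cite[Example 22]{KKM}. Since $M$ is homeomorphic to $S^1\times S^{n-1}$, the group $Z^{\Top}(M)$ is the full lattice $\ZZ\subset H_1(M;\RR)$.

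The cover $M_j$ is $(S^1\times S^{n-1})\#j\Sigma$. We can recover $j\Sigma$ from this oriented manifold by surgery on a circle generating $\pi_1$. Such a circle is unique up to isotopy and reversal. The framing does not affect the result, because the diffeomorphism of $S^1\times S^{n-2}$ which changes it extends over the complementary $S^1\times D^{n-1}$ in $S^1\times S^{n-1}$. If $k>0$ lies in $Z^{\Diff}(M)$, then Theorem~\ref{thm:periodic} gives $j\Sigma=(j+k)\Sigma$ for large $j$. So the order of $\Sigma$ divides $k$. Any constant which can replace $c(n)$ in Theorem~\ref{thm:top} is therefore a multiple of the exponent of $\Theta_n$.

\subsection{An obstruction from Pontryagin classes}
Let $n\geq6$ and $X=S^1\times S^3\times S^{n-4}$. The $K3$ surface is almost parallelizable, so the collapse map
$$(S^1\times S^3)\#K3\to S^1\times S^3$$
is a degree one normal map. The bundle on the target has first Pontryagin class $\pm48$ times a generator. Take the product with $D^{n-3}$. Since $S^{n-4}$ is simply connected, the target and its boundary have the same fundamental group. By the $\pi$--$\pi$ theorem \cite[Theorem 3.3]{Wa}, the product is normally bordant to a simple homotopy equivalence of pairs. On the boundary we obtain a simple homotopy equivalence $M\to X$, and $p_1(M)$ is $\pm48$ times the pullback of a generator of $H^4(S^1\times S^3;\ZZ)$.

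It follows that $p_1(M_j)$ is $48j$ times a primitive element of the free abelian group $H^4(M_j;\ZZ)$. No two of the covers $M_j$ are diffeomorphic, so $\Gamma_\mu(M)=0$ by Theorem~\ref{thm:periodic}.

\subsection{An obstruction from Whitehead torsion}
Now let $n\geq5$ be odd. Choose a closed oriented $(n-1)$-manifold $F$ with fundamental group $\ZZ_5=\langle g\rangle$, and put $X=F\times S^1$. The element
$$w=g+g^{-1}-1\in\ZZ[\ZZ_5]$$
is a unit, with inverse $g^2+g^{-2}-1$. It is fixed by the involution $g\mapsto g^{-1}$. Let $(W;X,M)$ be a smooth $h$-cobordism with
$$\tau(W,X)=[w]\in\mathrm{Wh}(\ZZ_5\times\ZZ).$$
(For its existence and the other facts about torsion used here, see \cite[Sections 10--12]{Mi}.) The duality formula gives
$$\tau(W,M)=(-1)^n\,\overline{\tau(W,X)}=-[w].$$
So the homotopy equivalence $M\to W\to X$ has torsion $-2[w]$. The group ring of $\ZZ_5\times\langle t\rangle$ is free over that of $\ZZ_5\times\langle t^j\rangle$ with basis $1,t,\ldots,t^{j-1}$, and $w$ acts diagonally in this basis. Hence the lifted equivalence $M_j\to X_j$ has torsion $-2j[w]$.

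Let $\zeta=e^{2\pi i/5}$, and map $\ZZ[\ZZ_5\times\langle t^j\rangle]$ to the field $\CC(y)$ by $g\mapsto\zeta$ and $t^j\mapsto y$. With these coefficients, the cellular chain complex of $X_j\cong F\times S^1$ is the mapping cone of multiplication by $y-1$ on the complex of $F$. It is acyclic, with Reidemeister torsion $(y-1)^{\pm\chi(F)}$. So the Reidemeister torsion of $M_j$ is
$$\Delta(M_j)=(\zeta+\zeta^{-1}-1)^{\pm2j}\,(y-1)^{\pm\chi(F)},$$
up to factors $\pm\zeta^ay^b$. The signs in the exponents depend only on conventions. The absolute value of the leading coefficient of this rational function is well defined, and equals
$$\delta_j=\Big(\frac{3-\sqrt5}{2}\Big)^{\pm2j}.$$

Suppose that $\Gamma_\mu(M)\neq0$. Theorem~\ref{thm:periodic} then provides a diffeomorphism $M_j\to M_{j+k}$ for some $j,k>0$. On fundamental groups it fixes $g$ and sends $t^j$ to $g^at^{j+k}$ for some $a$. Since Reidemeister torsion is a diffeomorphism invariant, $\Delta(M_j)$ and $\Delta(M_{j+k})$ agree after the substitution $y\mapsto\zeta^ay$. This substitution leaves the absolute value of the leading coefficient unchanged, so $\delta_j=\delta_{j+k}$, which is false. Thus $\Gamma_\mu(M)=0$.

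Since $M$ and $X$ are $h$-cobordant, they have the same Pontryagin classes, so $M$ satisfies condition (2) of Theorem~\ref{thm:cyclic}. The assumption on the fundamental group in that theorem therefore cannot be dropped.

In the last two subsections, rotation of the circle factor shows that $Z^{\Diff}(X)=Z^h(X)\cong\ZZ$, and so $Z^h(M)\cong\ZZ$. On the other hand, Theorem~\ref{thm:top} upgrades $Z^{\Diff}(M)=0$ to $Z^{\Top}(M)=0$. We have proved the following.

\begin{thm}\label{thm:examples}
For every $n\geq5$, there are homotopy equivalent closed oriented smooth $n$-manifolds $X$ and $M$ such that $X$ is a product with a circle and
$$\Gamma_\mu(X)\cong\ZZ,\qquad\Gamma_\mu(M)=0,\qquad Z^{\Top}(M)=0.$$
If $n\geq6$, they can be chosen simple homotopy equivalent, with fundamental group $\ZZ$. If $n$ is odd, they can instead be chosen smoothly $h$-cobordant.
\end{thm}

\end{document}
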